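\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{Definition}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sym}{\mathcal{S}}

\title{Right-jumps \& Lehmer codes:\\ a short enumeration of the forbidden patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the permutations that can be reached from the identity by moving
an entry to the right at most $p$ times. Banderier, Baril and Moreira Dos
Santos described the minimal forbidden patterns of this class and found their
bivariate exponential generating function. We give a short, self-contained
proof of their theorem. In the Lehmer code, minimality is a single condition:
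after each $0$, a $1$ occurs before any further $0$. Counting such codes letter
by letter gives a telescoping product, and the closed form follows from the
binomial theorem, with no differential equation to solve. The same product
gives the golden ratio exponent in the asymptotics, and the Gaussian law for
the number of left-to-right maxima.
\end{abstract}

\section{Introduction}

Sorting by insertion takes the entries of a list one at a time and slides each
of them leftwards to its place (see \citealp{Knuth}). Played backwards, it
builds a permutation from the identity by \emph{right-jumps}: an entry is taken
out and put back somewhere further to the right. One may then ask which
configurations prevent a permutation from being built in $p$ such moves.

Questions of this kind also arise for models of genome rearrangement, where the
permutations within a given distance of the identity often form a pattern
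avoiding class. The minimal forbidden patterns were studied by \citet{BR} and
\citet{BP} for the duplication-loss model, and by \citet{CF} for block
transpositions.

For one step of insertion sort, the forbidden patterns were found by
\citet{Mag}. The case of any number of right-jumps was solved by \citet*{BBM}.
Their main result (Theorem~4 of their article) is a closed form for the
generating function of the minimal forbidden patterns, counted by length and by
$p$. To obtain it, they characterize these patterns by four conditions, through
a case analysis. They then show that the conditions are inherited by the prefix
preceding the largest entry, deduce a two-index recurrence of unbounded order,
convert it into an inhomogeneous differential equation of order two, and solve
this equation. We know of no other proof in the literature. Their conclusion
asks for a derivation that avoids differential equations, and suggests looking
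for a generating tree.

This article gives such a derivation. The new observation is that, in the
Lehmer code, minimality depends only on the order in which the letters $0$ and
$1$ appear. This makes the case analysis unnecessary, and it reduces the
enumeration to a recurrence $w_{n+1}=(n-\lambda)w_n$. The whole proof of the
main theorem consists of Theorems~\ref{dist} and~\ref{struct},
Lemma~\ref{prod} and Theorem~\ref{main}. It uses no outside result other than
the binomial series.

The tools are classical. The code is named after \citet{Lehmer}, and the study
of left-to-right maxima through relative ranks goes back to \citet{Renyi}. For
generating trees, see \citet{GFGT}; trees in which a permutation grows at its
right end were used, for instance, by \citet{Eli}. Our two recurrences are
combined as in the usual proof of Binet's formula. Finally, the case $u=1$ of
formula~\eqref{binet} below appears in \citet{BL}, where it is extracted from
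the generating function of \citet{BBM}. Here the deduction runs the other way.

\smallskip

{\bf Plan of the article.}
Section~\ref{sec2} fixes the vocabulary on patterns and codes.
Section~\ref{sec3} computes the right-jump distance and describes the codes of
the forbidden patterns. Section~\ref{sec4} counts these codes, which proves the
main theorem, and then derives the asymptotics and the limit law.
Section~\ref{sec5} contains some closing comments.

\section{Patterns and codes of permutations}\label{sec2}

We write $\Sym_n$ for the set of permutations $\sigma=\sigma_1\dots\sigma_n$ of
$\{1,\dots,n\}$. A \emph{pattern} of $\sigma$ is a permutation obtained by
deleting some entries and renumbering the others, keeping their relative order.
A \emph{class} is a set of permutations that contains all patterns of its
members. Its \emph{basis} consists of the permutations outside the class whose
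proper patterns are all inside it. It is enough to test the patterns obtained
by deleting one entry.

An entry is a left-to-right maximum, or \emph{record} for short, if no larger
entry lies to its left. Let $d(\sigma)$ be the number of non-records of
$\sigma$. The \emph{(Lehmer) code} of $\sigma$ is the word $c_1\dots c_n$ with
\[
c_i=\#\{j<i:\ \sigma_j>\sigma_i\}.
\]
Thus the records correspond to the zeros of the code. Every word with
$0\le c_i\le i-1$ for all $i$ is the code of exactly one permutation. Indeed,
$\sigma_i$ has to be the $(c_i+1)$-th largest value not among
$\sigma_{i+1},\dots,\sigma_n$, and this rule builds $\sigma$ from right to
left.

\begin{Definition}[Closed codes and open codes]
A $0$ in a code is \emph{matched} if there is a $1$ to its right with no $0$
in between. A code is \emph{closed} if all its zeros are matched; in particular
the empty code is closed. A nonempty code is \emph{open} if its last $0$ is
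unmatched and all its other zeros are matched.
\end{Definition}

For instance, $32514$ has the closed code $01031$, and $3241$ has the open code
$0103$. The code $010301$ of $324165$ is neither closed nor open.

\section{Iterated right-jumps: a description of the forbidden patterns by their codes}
\label{sec3}

For $p\ge0$, let $\C_p$ be the set of permutations, of any length, that can be
reached from the identity in at most $p$ right-jumps. We first reprove the
distance formula from Theorem~1 of \citet{BBM}.

\begin{thm}[Distance from the identity]\label{dist}
A permutation $\sigma$ lies in $\C_p$ if and only if $d(\sigma)\le p$.
\end{thm}

\begin{proof}
An entry acquires new entries on its left only when it jumps itself. So,
starting from the identity, every non-record of $\sigma$ must jump at least
once. Conversely, sort $\sigma$ by insertion: for $i=1,\dots,n$, move
$\sigma_i$ by $c_i$ places to the left, which puts the first $i$ entries in
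increasing order. Exactly $d(\sigma)$ of these moves are nontrivial, and
undoing them gives $d(\sigma)$ right-jumps from the identity to~$\sigma$.
\end{proof}

Deleting an entry never turns a record into a non-record, so it never
increases $d$. Hence $\C_p$ is a class. We denote its basis by $\B_p$, and we
call the members of $\bigcup_{p\ge 0}\B_p$ \emph{basis permutations}.

\begin{thm}[Codes of the basis permutations]\label{struct}
A permutation $\sigma$ lies in $\B_p$ if and only if $d(\sigma)=p+1$ and the
code of $\sigma$ is closed.
\end{thm}

\begin{proof}
Deleting the last entry lowers $d$ by at most one. Therefore $\sigma\in\B_p$ if
and only if $d(\sigma)=p+1$ and every deletion of one entry lowers $d$.

Deleting a non-record always lowers $d$. Deleting a record $\sigma_j$ lowers
$d$ exactly when some non-record $\sigma_i$ becomes a record, that is, when
$\sigma_j$ is the only larger entry to the left of some $\sigma_i$. Now the
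largest entry to the left of $\sigma_i$ is the last record before it. So this
condition says that $c_i=1$ and that $c_j$ is the last $0$ before $c_i$. Such
an $i$ exists if and only if the zero $c_j$ is matched.
\end{proof}

For instance, the closed codes with two nonzero letters are $011$, $012$ and
$0101$. They encode $312$, $321$ and $2143$, the three patterns of \citet{Mag}.

The next corollary is not used in the enumeration. It shows that
Theorem~\ref{struct} contains the description given in Theorem~2 and
Corollary~2 of \citet{BBM}.

\begin{cor}[Description in terms of the entries]
A permutation $\sigma\in\Sym_n$ lies in $\B_p$ if and only if
\begin{enumerate}
\item[(i)] it has $p+1$ non-records,
\item[(ii)] the value $n-1$ is not a record,
\item[(iii)] the entry $\sigma_2$ is not a record, and
\item[(iv)] whenever $\sigma_i<\sigma_j<\sigma_k$ are three consecutive
records, some $\sigma_t$ with $j<t<k$ exceeds~$\sigma_i$.
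\end{enumerate}
In that case $p+2\le n\le 2p+2$.
\end{cor}

\begin{proof}
Assume (i), so that $n\ge2$. As $c_2\in\{0,1\}$, the first $0$ is matched if
and only if (iii) holds. If there is only one record, then (ii) and (iv) hold
automatically.

Otherwise, let $\sigma_i<\sigma_j$ be consecutive records, and consider the run
of non-records that immediately follows $\sigma_j$. In this run, the entries
smaller than $\sigma_i$ have code letter at least $2$, while the first entry
larger than $\sigma_i$, if any, has code letter $1$. So $c_j$ is matched if and
only if the run contains an entry larger than $\sigma_i$. For $\sigma_j\ne n$,
this is the requirement in (iv). For $\sigma_j=n$, the run contains all values
strictly between $\sigma_i$ and $n$, so the requirement is $\sigma_i\ne n-1$,
which is (ii).

Finally, a closed code with $p+1$ nonzero letters has between $1$ and $p+1$
zeros.
\end{proof}

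\section{Enumeration of the basis permutations}\label{sec4}

Give the weight $u^k$ to a code with $k$ matched zeros. Let $P_n=P_n(u)$ and
$Q_n=Q_n(u)$ be the total weights of the closed codes and of the open codes of
length $n$, so that $P_0=1$ and $Q_0=0$.

\begin{lem}[A telescoping product]\label{prod}
If $\lambda^2-\lambda=u$, then for all $n\ge0$
\[
P_n-\lambda Q_n=\prod_{i=0}^{n-1}(i-\lambda).
\]
\end{lem}

\begin{proof}
A code of length $n+1$ is a code of length $n$ followed by one of the letters
$0,1,\dots,n$. Appending this letter has the following effect.
\begin{center}
\begin{tabular}{l|ccc}
 & letter $0$ & letter $1$ & letters $2,\dots,n$\\
\hline
closed code & open & closed & closed\\
open code & neither & closed, weight multiplied by $u$ & open
\end{tabular}
\end{center}
A code that is neither closed nor open has an unmatched $0$ before its last
$0$, and so do all its extensions. Hence
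\begin{equation}\label{tree}
P_{n+1}=nP_n+uQ_n,\qquad Q_{n+1}=P_n+(n-1)Q_n .
\end{equation}
(This includes $n=0$, where only the letter $0$ is available and $Q_0=0$.)
Since $u+\lambda=\lambda^2$, we get
\[
P_{n+1}-\lambda Q_{n+1}
=(n-\lambda)P_n+(\lambda^2-n\lambda)Q_n
=(n-\lambda)(P_n-\lambda Q_n),
\]
and the claim follows by induction.
\end{proof}

We can now prove the main theorem, which is Theorem~4 of \citet{BBM}.

\begin{thm}[The bivariate generating function]\label{main}
Let $b_{n,p}=\#(\B_p\cap\Sym_n)$ and
$B(x,y)=\sum_{n,p\ge0}b_{n,p}\,x^ny^p/n!$. With $V=\sqrt{1+4/y}$, we have, as
power series in $x$,
\[
B(x,y)=\frac1{2y}\Bigl(1-\frac1V\Bigr)(1-xy)^{\frac{1+V}2}
+\frac1{2y}\Bigl(1+\frac1V\Bigr)(1-xy)^{\frac{1-V}2}-\frac1y\,.
\]
\end{thm}

\begin{proof}
Put $u=1/y$, so that $V=\sqrt{1+4u}$. The roots of $\lambda^2-\lambda=u$ are
$\alpha=(1+V)/2$ and $\beta=(1-V)/2$. Writing Lemma~\ref{prod} for both roots
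and eliminating $Q_n$ gives
\begin{equation}\label{binet}
P_n(u)=\frac{\alpha}{V}\prod_{i=0}^{n-1}(i-\beta)
-\frac{\beta}{V}\prod_{i=0}^{n-1}(i-\alpha).
\end{equation}
By the binomial theorem, $\prod_{i=0}^{n-1}(i-\lambda)$ is the coefficient of
$z^n/n!$ in $(1-z)^\lambda$. Therefore
\[
\sum_{n\ge0}P_n(1/y)\frac{(xy)^n}{n!}
=\frac{\alpha}{V}(1-xy)^{\beta}-\frac{\beta}{V}(1-xy)^{\alpha}.
\]
By Theorem~\ref{struct}, the nonempty closed codes are exactly the codes of the
basis permutations, and a member of $\B_p\cap\Sym_n$ has weight $u^{n-p-1}$. It
thus contributes $x^ny^{p+1}/n!$ to the left-hand side, which is consequently
$1+yB(x,y)$.
\end{proof}

Table~\ref{tab} shows the first values given by~\eqref{tree}. The coefficients
of $P_n$ agree with Table~1 of \citet{BBM}.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccc}
$n$ & 0 & 1 & 2 & 3 & 4 & 5 & 6\\
\hline
$P_n$ & $1$ & $0$ & $u$ & $2u$ & $6u+u^2$ & $24u+8u^2$ & $120u+58u^2+u^3$\\
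$Q_n$ & $0$ & $1$ & $0$ & $u$ & $4u$ & $18u+u^2$ & $96u+12u^2$
\end{tabular}
\caption{Weights of the closed and open codes. For $n\ge1$, the number
$b_{n,p}$ is the coefficient of $u^{n-p-1}$ in $P_n$.}\label{tab}
\end{table}

Theorems~5 and~6 of \citet{BBM} also follow directly from~\eqref{tree}
and~\eqref{binet}. In place of singularity analysis, we only need the
Euler--Gauss product formula for the gamma function
(see \citealp[Chapter~2]{Remmert}): uniformly for $\lambda$ in any compact
subset of $\mathbb C$,
\begin{equation}\label{gauss}
\lim_{n\to\infty}\frac{n^{\lambda+1}}{n!}\prod_{i=0}^{n-1}(i-\lambda)
=\frac1{\Gamma(-\lambda)}\,.
\end{equation}

\begin{thm}[Recurrence and asymptotics]\label{asym}
Let $b_n$ be the number of basis permutations of length $n$, and let
$\phi=(1+\sqrt5)/2$. The function
\[
B(x):=\sum_{n\ge0}b_n\frac{x^n}{n!}
=\frac{\phi-1}{\sqrt5}(1-x)^{\phi}+\frac{\phi}{\sqrt5}(1-x)^{1-\phi}-1
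\]
is transcendental and satisfies $(1-x)^2B''(x)=1+B(x)$. Moreover $b_0=b_1=0$,
$b_2=1$, and
\[
b_{n+2}=2n\,b_{n+1}+(1+n-n^2)\,b_n\quad(n\ge1),
\qquad
\frac{b_n}{n!}\sim\frac{\phi}{\sqrt5\,\Gamma(\phi-1)}\,n^{\phi-2}.
\]
\end{thm}

\begin{proof}
The closed form is the case $y=1$ of Theorem~\ref{main}. The differential
equation holds because both exponents satisfy $\lambda(\lambda-1)=1$. For
$n\ge1$ we have $b_n=P_n(1)$, so the first relation in~\eqref{tree} gives
$Q_n(1)=b_{n+1}-nb_n$. Substituting this into the second relation gives the
recurrence.

For $u$ in a small closed complex disc centred at $1$, the real part of
$\alpha-\beta=V$ stays above $2$. Hence \eqref{binet} and~\eqref{gauss} give,
uniformly on this disc,
\begin{equation}\label{unif}
\lim_{n\to\infty} n^{\beta+1}\,\frac{P_n(u)}{n!}
=\frac{\alpha}{V\,\Gamma(-\beta)}\,.
\end{equation}
At $u=1$ we have $\alpha=\phi$, $\beta=1-\phi$ and $V=\sqrt5$, which is the
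stated estimate.

Finally, as $x\to1^-$, the product $(1-x)^jB(x)^k$ is asymptotic to a nonzero
multiple of $(1-x)^{j+k(1-\phi)}$. Since $\phi$ is irrational, these exponents
are distinct for distinct pairs of integers $j,k\ge0$. The products are
therefore linearly independent, and $B$ is transcendental.
\end{proof}

\begin{thm}[Gaussian law for the records]
Let $K_n$ be the number of records of a uniformly random basis permutation of
length $n\ge2$, so that this permutation lies in $\B_p$ with $p=n-1-K_n$. Put
$\mu=1/\sqrt5$ and $\nu=3/(5\sqrt5)$. Then $K_n$ has mean $\mu\ln n+O(1)$ and
variance $\nu\ln n+O(1)$, and $(K_n-\mu\ln n)/\sqrt{\nu\ln n}$ converges in
distribution to a standard Gaussian variable.
\end{thm}

\begin{proof}
As in \citet{BBM}, this is the quasi-power argument of \citet{Hwang}, which we
write out. By~\eqref{unif}, for complex $t$ near $0$,
\[
\mathbb E\,e^{tK_n}=\frac{P_n(e^t)}{P_n(1)}=n^{h(t)}G_n(t),
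\qquad
h(t)=\frac{\sqrt{1+4e^t}-\sqrt5}{2}=\mu t+\frac{\nu t^2}2+O(t^3),
\]
where the functions $G_n$ are analytic, satisfy $G_n(0)=1$, and converge
uniformly near $0$. In particular $G_n'(0)$ and $G_n''(0)$ are bounded. The
first two derivatives of $\ln\mathbb E\,e^{tK_n}$ at $0$ then give the mean and
the variance. For fixed real $s$ and $t=\mathrm{i}s/\sqrt{\nu\ln n}$, we have
$G_n(t)\to1$, and so $\mathbb E\,e^{t(K_n-\mu\ln n)}\to e^{-s^2/2}$. L\'evy's
continuity theorem completes the proof.
\end{proof}

{\bf Remark} [Origin of the golden ratio]:
Take a code of length $n\ge2$ and erase all its letters larger than $1$. What
remains is a word $0w$, where $w$ is a binary word of some length $m\ge1$. Each
position $i\ge2$ offers $i-2$ erased letters. So the number of codes that
produce a given $w$ is the coefficient of $t^m$ in $\prod_{i=2}^n(t+i-2)$,
which is the signless Stirling number of the first kind $s(n-1,m)$. The code is
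closed exactly when $0w$ is a concatenation of blocks $01$ and $1$. The first
block is forced and the others fill $m-1$ places, so the number of such words
is the Fibonacci number $F_m$ (with $F_1=F_2=1$). Thus
\[
b_n=\sum_{m=1}^{n-1}s(n-1,m)\,F_m ,
\]
and $\phi$ enters as the growth rate of the binary words with no two adjacent
zeros. Sums of this shape are known for related sequences, see entry A192936 of
the \citet{OEIS}. We claim only the combinatorial reading as new.

\section{Conclusion}\label{sec5}

The enumeration of the forbidden patterns for right-jumps rests on one fact: a
record cannot be deleted without lowering the distance exactly when its $0$ in
the Lehmer code is matched by a~$1$. The two relations~\eqref{tree} describe a
generating tree with two kinds of nodes at each level. This tree gives the
recurrence for $b_n$ directly, as \citet{BBM} suggested a generating tree
might. We have not revisited the congruences for $b_n$, which depend only on
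that recurrence and are studied further by \citet{BL}.

It would be interesting to find other rearrangement distances for which
minimality can be tested by reading a code from left to right with finite
memory. In our case the transition matrices in~\eqref{tree} for different $n$
also differ only by multiples of the identity. They therefore share their
eigenvectors, which is why the count reduces to a product.

\begin{thebibliography}{99}

\bibitem[Banderier et~al.(2017)Banderier, Baril, and Moreira Dos Santos]{BBM}
C.~Banderier, J.-L. Baril, and C.~Moreira Dos Santos.
Right-jumps and pattern avoiding permutations.
\emph{Discrete Math. Theor. Comput. Sci.}, 18(2):\#12, 2017. arXiv:1512.02171.

\bibitem[Banderier et~al.(2002)]{GFGT}
C.~Banderier, M.~Bousquet-M\'elou, A.~Denise, P.~Flajolet, D.~Gardy, and
D.~Gouyou-Beauchamps.
Generating functions for generating trees.
\emph{Discrete Math.}, 246:29--55, 2002.

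\bibitem[Banderier and Luca(2019)]{BL}
C.~Banderier and F.~Luca.
On the period mod $m$ of polynomially-recursive sequences: a case study.
arXiv:1903.01986, 2019.

\bibitem[Bouvel and Pergola(2010)]{BP}
M.~Bouvel and E.~Pergola.
Posets and permutations in the duplication-loss model: minimal permutations
with $d$ descents.
\emph{Theoret. Comput. Sci.}, 411:2487--2501, 2010.

\bibitem[Bouvel and Rossin(2009)]{BR}
M.~Bouvel and D.~Rossin.
A variant of the tandem duplication-random loss model of genome rearrangement.
\emph{Theoret. Comput. Sci.}, 410:847--858, 2009.

\bibitem[Cerbai and Ferrari(2018)]{CF}
G.~Cerbai and L.~Ferrari.
Permutation patterns in genome rearrangement problems.
arXiv:1808.02653, 2018.

\bibitem[Elizalde(2007)]{Eli}
S.~Elizalde.
Generating trees for permutations avoiding generalized patterns.
\emph{Ann. Comb.}, 11:435--458, 2007.

\bibitem[Hwang(1998)]{Hwang}
H.-K. Hwang.
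On convergence rates in the central limit theorems for combinatorial
structures.
\emph{European J. Combin.}, 19:329--343, 1998.

\bibitem[Knuth(1998)]{Knuth}
D.~E. Knuth.
\emph{The Art of Computer Programming, Vol.~3: Sorting and Searching}.
Addison-Wesley, second edition, 1998.

\bibitem[Lehmer(1960)]{Lehmer}
D.~H. Lehmer.
Teaching combinatorial tricks to a computer.
\emph{Proc. Sympos. Appl. Math.}, 10:179--193, 1960.

\bibitem[Magn\'usson(2013)]{Mag}
H.~Magn\'usson.
\emph{Sorting operators and their preimages}.
Master's thesis, Reykjav\'{\i}k University, 2013.

\bibitem[OEIS(2026)]{OEIS}
OEIS Foundation.
\emph{The On-Line Encyclopedia of Integer Sequences}.
\texttt{https://oeis.org}, 2026.

\bibitem[Remmert(1998)]{Remmert}
R.~Remmert.
\emph{Classical Topics in Complex Function Theory}.
Springer, 1998.

\bibitem[R\'enyi(1962)]{Renyi}
A.~R\'enyi.
Th\'eorie des \'el\'ements saillants d'une suite d'observations.
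\emph{Ann. Fac. Sci. Univ. Clermont-Ferrand}, 8:7--13, 1962.

\end{thebibliography}
\end{document}
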